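\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Weights of least growth and uniformisation]{Plurisubharmonic weights of least growth and uniformisation of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datar, Pingali and Seshadri that $\CC^2$ is the only noncompact complex surface carrying a complete K\"ahler metric of positive and bounded sectional curvature. We also reprove, in every dimension, that the top power of the Ricci form is integrable when the bisectional curvature is positive. Both results follow from a bound on the vanishing order of square-integrable pluri-anticanonical sections, obtained by comparison with a plurisubharmonic function of nearly least growth. The argument uses no Monge-Amp\`ere equation, heat flow or Bedford-Taylor theory, and it does not rely on the embedding theorem of Chen and Zhu.
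\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected, complete K\"ahler manifold with $\dim_\CC X=n$, and write
$$BK(v,w)=\Rm(v,w,w,v)+\Rm(v,Jw,Jw,v)$$
for its bisectional curvature. Positivity of $BK$ severely restricts the complex structure. The only compact example is $\PP^n$, by Mori \cite{Mo} and Siu-Yau \cite{SY}. Yau \cite{Y} conjectured that the only noncompact example is $\CC^n$, extending a conjecture of Greene and Wu \cite{GW} about positive sectional curvature.

For a long time, progress required hypotheses at infinity, such as maximal volume growth \cite{Mok84, CT, Liu, LT}. Building on work of Mok \cite{Mok90}, Chen and Zhu \cite{CZ2} showed that a noncompact $X$ with positive and bounded sectional curvature is quasi-projective if its Ricci form satisfies $\int_X\Rc_\omega^n<\infty$. For $n=2$, a theorem of Ramanujam \cite{R} then identifies $X$ with $\CC^2$. Datar, Pingali and Seshadri \cite{DPS1} discovered that the integral hypothesis is automatic for surfaces. Their proof solves a complex Monge-Amp\`ere equation to obtain a Lipschitz weight of finite mass, smooths it by the heat flow, and integrates by parts in the sense of Bedford-Taylor. With the same weight they later removed the upper curvature bound for surfaces \cite{DPS2}. A recent preprint of OpenAI \cite{OAI} announces Yau's conjecture in all dimensions. We have not examined its proof, and nothing below depends on it.

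The finiteness of $\int_X\Rc_\omega^n$ is an inequality of Cohn-Vossen type, asked for by Yau and Yang (see \cite{Yang}). The result of \cite{DPS1} was extended to all dimensions in \cite{DPS3}, and to positive bisectional curvature in \cite{DPS4}, again through the Monge-Amp\`ere equation. The purpose of this note is to give simpler proofs of the following two theorems, whose surface cases contain the main results of \cite{DPS1}.

\begin{thm}[\cite{DPS1, DPS3, DPS4}]\label{thm:mass}
If $(X^n,\omega)$ is complete and noncompact with $BK>0$, then
$$\int_X\Rc_\omega^n<\infty.$$
\end{thm}

\begin{thm}[\cite{DPS1, DPS3}]\label{thm:main}
If $(X^n,\omega)$ is complete and noncompact, and its sectional curvature is positive and bounded, then $X$ is biholomorphic to a quasi-projective variety. If moreover $n=2$, then $X$ is biholomorphic to $\CC^2$.
\end{thm}

As in \cite{DPS1}, one could deduce Theorem \ref{thm:main} from Theorem \ref{thm:mass} by quoting \cite{CZ2}. We prove it directly instead. The Ohsawa-Takegoshi theorem takes the place of the B\'ezout estimates, Gauss-Bonnet integrals and Simha's criterion that appear in \cite{Mok90, CZ2, DPS2}. The upper curvature bound enters only through Lemma \ref{lem:decay}. We do not recover the theorem of \cite{DPS2}, which dispenses with that bound.

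Both theorems rest on one estimate. Let $L=K_X^{-1}$, with the metric induced by $\omega$, so that its curvature is $\Rc_\omega$. For $k\geq1$, let $\cH_k$ be the space of square-integrable holomorphic sections of $L^k$.

\begin{thm}\label{thm:order}
Let $(X^n,\omega)$ be complete and noncompact with $BK>0$, and let $o\in X$. There is a constant $C$ such that, for all $k\geq1$,
$$\ord_o\sigma\leq Ck\quad\text{for every }\sigma\in\cH_k\setminus\{0\},\qquad\text{and}\qquad\dim\cH_k\leq Ck^n.$$
\end{thm}

In \cite{Mok90, CZ2, DPS2}, multiplicity estimates are deduced from the finiteness of a mass. We argue in the opposite direction. Among suitably normalised plurisubharmonic (psh) functions, take one whose growth at a large scale is nearly least. A sup-convolution makes it strictly psh near $o$, and H\"ormander's theorem then gives a holomorphic $n$-form $s$ with $\log|s|$ of no greater order of growth. If $\sigma\in\cH_k$ vanished at $o$ to an order $\nu\gg k$, the psh function $\nu^{-1}\log|\sigma s^k|$ would grow more slowly than is possible.

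This extremal argument is the main new point, and several of its ingredients are borrowed. The use of weighted $L^2$ holomorphic $n$-forms to compare the Ricci form with a psh function comes from \cite{CZ1, DPS1}. Sup-convolution is a standard regularisation \cite{LL}, and the second variation argument we apply to it is that of Frankel \cite{F} and Wu \cite{Wu}. Other sources are indicated where they are used.

\section{Weight functions of least growth}

This section contains the proof of Theorem \ref{thm:order}, so we assume that $X$ is complete and noncompact with $BK>0$. Functions are integrated against the Riemannian volume, and $|B(x,\rho)|$ denotes the volume of a geodesic ball.

\subsection{Standard tools}
Put $\Delta=\tr_\omega\ddbar$ and $S=\tr_\omega\Rc_\omega>0$. A holomorphic section $\sigma$ of $L^k$, for any integer $k$, satisfies the Bochner formula
\begin{equation}\label{eq:bochner}
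\Delta|\sigma|^2=|\nabla\sigma|^2-kS|\sigma|^2.
\end{equation}
In particular, $|\sigma|^2$ is subharmonic when $\sigma$ is a holomorphic function or $n$-form. We shall combine this with the mean value inequality of Li and Schoen \cite{LS}: if $v\geq0$ is a smooth subharmonic function on a complete Riemannian manifold of nonnegative Ricci curvature, and $0<p\leq1$, then
\begin{equation}\label{eq:mean}
\sup_{B(x,\rho)}v^p\leq\frac{C}{|B(x,2\rho)|}\int_{B(x,2\rho)}v^p,
\end{equation}
where $C$ depends only on $p$ and the dimension. We also need H\"ormander's $L^2$ estimate, in the form given in \cite[Th\'eor\`eme 5.1]{D82}.

\begin{thm}[H\"ormander, Andreotti-Vesentini, Demailly]\label{thm:L2}
Let $F$ be a holomorphic line bundle on a complete K\"ahler manifold $(X^n,\omega)$. Let $h$ be a possibly singular metric on $F$ whose curvature current is at least $c\,\omega$, where $c\geq0$ is a continuous function. If $\beta$ is a $\dbar$-closed $F$-valued $(n,1)$-form with $\int_Xc^{-1}|\beta|_h^2<\infty$, then $\beta=\dbar\xi$ for some $\xi$ with $\int_X|\xi|_h^2\leq\int_Xc^{-1}|\beta|_h^2$.
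\end{thm}

We use it only through the following familiar consequence.

\begin{lem}\label{lem:jet}
Let $\BB\Subset X$ be a coordinate ball centred at $x$, and let $\chi\in C_c^\infty(\BB)$ equal $1$ near $x$. There is a constant $A$ with the following property. Let $F$ be a holomorphic line bundle with a continuous metric $h$, whose curvature is nonnegative on $X$ and at least $A\omega$ on $\BB$. Then for every $t\in H^0(\BB,K_X\otimes F)$ there is $s\in H^0(X,K_X\otimes F)$, with the same $1$-jet at $x$, such that
$$\int_X|s-\chi t|_h^2\leq A\int_{\supp d\chi}|t|_h^2.$$
\end{lem}

\begin{proof}
Let $z$ be the coordinates and put $\theta=(n+1)\chi\log|z|^2$. This function is bounded above on $X$ and bounded on $\supp d\chi$. For $A$ large, the curvature of $he^{-\theta}$ is nonnegative on $X$ and at least $\omega$ on $\BB$. Solve $\dbar\xi=\dbar(\chi t)$ by Theorem \ref{thm:L2} with this metric, and set $s=\chi t-\xi$. The estimate follows after enlarging $A$. Near $x$, the section $\xi$ is holomorphic and $|\xi|_h^2|z|^{-2n-2}$ is integrable, so its $1$-jet at $x$ vanishes.
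\end{proof}

\subsection{Construction of the weights}
Fix holomorphic coordinates $z$ centred at $o$, scaled so that their range contains the closed ball of radius $4$. Write $\BB_r=\{|z|<r\}$ and $dz=dz_1\wedge\dots\wedge dz_n$. In the rest of this section, $c$ and $C$ denote positive constants that depend only on $(X,\omega)$ and this chart.

Let $\cP$ be the set of continuous psh functions $u\geq0$ on $X$ such that
$$u=0\ \text{ on }\BB_2,\qquad\max_{\overline\BB_4}u\geq1.$$
For $R\geq1$, we measure the least growth at scale $R$ by
$$\mu(R)=\inf\{M\ :\ u\leq M\ell_R\text{ on }X\text{ for some }u\in\cP\},\qquad\ell_R(x)=1+\frac{d(o,x)}{R}.$$

To see that $\mu(R)$ is finite, take a ray $\gamma$ from $o$ and its Busemann function $b=\lim_{t\to\infty}\big(t-d(\cdot,\gamma(t))\big)$. This function is Lipschitz and psh \cite{Wu}, with $b\leq d(o,\cdot)$ and $b(\gamma(t))=t$. It is not constant on $\BB_4$, so the maximum principle gives $0\leq b_0:=\max_{\overline\BB_2}b<\max_{\overline\BB_4}b$. Hence $a\max(b-b_0,0)\in\cP$ for some constant $a>0$, and this function is at most $a\,d(o,\cdot)$. On the other hand, every $u\in\cP$ reaches the value $1$ on $\overline\BB_4$. Therefore
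\begin{equation}\label{eq:mu}
c\leq\mu(R)\leq aR\qquad\text{for all }R\geq1.
\end{equation}
The lower bound allows us to absorb additive constants into $C\mu(R)\ell_R$.

\begin{lem}\label{lem:weight}
For every $R\geq1$ there is a continuous psh function $\psi$ on $X$ such that
$$0\leq\psi\leq C\mu(R)\ell_R\ \text{ on }X,\qquad\ddbar\psi\geq c\,\omega\ \text{ on }\BB_1.$$
\end{lem}

\begin{proof}
Choose $u\in\cP$ with $u\leq2\mu(R)\ell_R$. Fix $\lambda>0$ such that $\lambda d(x,y)^2\leq\frac12$ for all $x,y\in\overline\BB_4$, and define
$$\psi(x)=\sup_{y\in X}\big(u(y)-\lambda d(x,y)^2\big).$$
By \eqref{eq:mu}, $u(y)\leq2\mu(R)\ell_R(x)+2a\,d(x,y)$. It follows that
$$0\leq u\leq\psi\leq2\mu(R)\ell_R+a^2/\lambda.$$
It also follows that, locally uniformly in $x$, the supremum may be taken over a compact set. So it is attained, and $\psi$ is continuous.

Fix $x$, a point $y$ realising $\psi(x)$, and a minimising geodesic $\gamma:[0,1]\to X$ from $x$ to $y$, constant if $y=x$. Extend an arbitrary unit vector at $x$ to a parallel field $V$ along $\gamma$. For $\zeta\in\CC$, the field $\zeta V=(\mathrm{Re}\,\zeta)V+(\mathrm{Im}\,\zeta)JV$ is also parallel. By the first and second variation formulas, the curves $\gamma_\zeta(t)=\exp_{\gamma(t)}(\zeta V(t))$ have energy
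$$E(\zeta)=\int_0^1|\gamma_\zeta'|^2\,dt=d(x,y)^2-\int_0^1\Rm(\gamma',\zeta V,\zeta V,\gamma')\,dt+O(|\zeta|^3).$$
In holomorphic normal coordinates at $x$ or at $y$, the exponential map is $v\mapsto v+O(|v|^3)$. Hence there are holomorphic discs $\alpha$ through $x$ and $\beta$ through $y$ such that $\alpha(\zeta)$ and $\beta(\zeta)$ lie within $O(|\zeta|^3)$ of the two endpoints of $\gamma_\zeta$. Thus
$$\psi(\alpha(\zeta))\geq u(\beta(\zeta))-\lambda d(\alpha(\zeta),\beta(\zeta))^2\geq u(\beta(\zeta))-\lambda E(\zeta)-O(|\zeta|^3).$$
Since $u\circ\beta$ is subharmonic, averaging over $|\zeta|=\varepsilon$ gives
$$\frac1{2\pi}\int_0^{2\pi}\psi\big(\alpha(\varepsilon e^{\sqrt{-1}\theta})\big)\,d\theta\geq\psi(x)+\frac{\lambda I}{2}\varepsilon^2-O(\varepsilon^3),\qquad I=\int_0^1BK(\gamma',V)\,dt\geq0.$$
So any $C^2$ function $q$ that touches $\psi$ from above at $x$ satisfies
\begin{equation}\label{eq:levi}
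(q\circ\alpha)_{\zeta\bar\zeta}(0)\geq\lambda I/2.
\end{equation}
The left side is the Levi form of $q$ on the arbitrary unit vector $V(0)$. A continuous function is psh precisely when every $C^2$ function touching it from above has nonnegative Levi form at the point of contact (see \cite[\S1]{EGZ}). Hence $\psi$ is psh.

Now let $x\in\BB_1$. Our choice of $\lambda$ gives $u(y)\geq\psi(x)\geq\frac12$, so $y\notin\BB_2$. Let $\delta>0$ be the distance from $\BB_1$ to $X\setminus\BB_2$, and let $\kappa>0$ be the minimum of $BK$ on pairs of unit vectors over $\overline\BB_2$. The geodesic $\gamma$ has speed $d(x,y)\geq\delta$ and stays in $\overline\BB_2$ for $t\leq\delta/d(x,y)$. Therefore $I\geq\kappa\delta\,d(x,y)\geq\kappa\delta^2$. By \eqref{eq:levi} and the same criterion, $\psi-c|z|^2$ is psh on $\BB_1$ for some $c>0$ independent of $R$.
\end{proof}

\begin{lem}\label{lem:form}
There is a constant $C_1$ such that, for every $R\geq1$, some holomorphic $n$-form $s$ on $X$ satisfies
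$$s(o)=dz,\qquad\log|s|\leq C_1\mu(R)\ell_R.$$
Moreover, $\mu(R)\to\infty$ as $R\to\infty$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:jet} on $\BB_1$ to $t=dz$ and the trivial bundle with metric $e^{-q\psi}$. By Lemma \ref{lem:weight}, the constant $q>0$ can be chosen independently of $R$. Since $\psi\geq0$, we obtain $s$ with $s(o)=dz$ and $\int_X|s|^2e^{-q\psi}\leq C$.

Given $x\in X$, put $\rho=R+d(o,x)$. Then
\begin{equation}\label{eq:ball}
x\in B(o,\rho),\qquad\ell_R\leq3\ell_R(x)\ \text{ on }B(o,2\rho).
\end{equation}
The upper bound on $\psi$ and the inequality \eqref{eq:mean} for $|s|^2$ now give
$$|s(x)|^2\leq\frac{C\,e^{C\mu(R)\ell_R(x)}}{|B(o,R)|}.$$
The first assertion follows, because $|B(o,R)|\geq|B(o,1)|$. Taking $x=o$ yields $|B(o,R)|\leq Ce^{C\mu(R)}$. This proves the second assertion, because a complete noncompact manifold of nonnegative Ricci curvature has infinite volume \cite{Y76}.
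\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\sigma\in\cH_k\setminus\{0\}$ vanish at $o$ to order $\nu\geq1$. Constants with the subscript $\sigma$ may depend on $\sigma$, but not on $R$. For $R\geq1$, take $s$ from Lemma \ref{lem:form} and consider the holomorphic function $f=\sigma s^k$. With $\rho$ as in \eqref{eq:ball}, the inequality \eqref{eq:mean} gives
$$|f(x)|^2\leq C\,\|\sigma\|_{L^2}^2\sup_{B(o,2\rho)}|s|^{2k},$$
and hence
\begin{equation}\label{eq:f}
\log|f|\leq3C_1k\,\mu(R)\ell_R+C_\sigma.
\end{equation}

Let $m=\max_{\overline\BB_2}|f|$. Since $s(o)=dz$, the leading term of the Taylor series of $f$ at $o$ has degree $\nu$ and does not depend on $R$. Cauchy's estimates therefore give $m\geq c_\sigma>0$. The Schwarz lemma gives $\max_{\overline\BB_4}|f|\geq2^\nu m$, so that
$$\frac{1}{\nu\log2}\,\max\Big(\log\frac{|f|}{m},\,0\Big)\in\cP.$$
By \eqref{eq:f} and the definition of $\mu(R)$,
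$$(\nu\log2)\,\mu(R)\leq3C_1k\,\mu(R)+C_\sigma'.$$
Dividing by $\mu(R)$ and letting $R\to\infty$, we obtain $\nu\leq3C_1k/\log2$.

Consequently an element of $\cH_k$ is determined by its Taylor polynomial at $o$ of degree $\lfloor3C_1k/\log2\rfloor$. Counting coefficients, as in the classical argument of Poincar\'e and Siegel, gives $\dim\cH_k\leq Ck^n$.
\end{proof}

\section{Proof of Theorem \ref{thm:mass}}

We bound $\dim\cH_k$ from below in terms of the Ricci integral. Inequalities of this kind are due to Nadel and Tsuji \cite{NT}, and the crude version we need follows from peak sections as in \cite{T}. Here $c_n$ and $C_n$ are positive constants that depend only on $n$.

Fix $x\in X$. Since $\Rc_\omega>0$, there are coordinates $w$ centred at $x$ and a holomorphic frame $\mathbf e$ of $L$ such that $-\log|\mathbf e|^2=|w|^2+O(|w|^3)$. Choose a coordinate ball $\BB$ on which $|\mathbf e|^2\leq e^{-|w|^2/2}$, and a cut-off function $0\leq\chi\leq1$ as in Lemma \ref{lem:jet}. Consider the local section $t=dw\otimes\mathbf e^{k+1}$ of $K_X\otimes L^{k+1}=L^k$, where $dw=dw_1\wedge\dots\wedge dw_n$. Up to dimensional factors, $|dw|^2\omega^n$ is Lebesgue measure in $w$, and it equals $\Rc_\omega^n$ at $x$. Hence $\int_X|\chi t|^2\leq C_nk^{-n}$, while $\int_{\supp d\chi}|t|^2$ decays exponentially in $k$.

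For all large $k$, Lemma \ref{lem:jet} with $F=L^{k+1}$ therefore gives $\sigma\in\cH_k$ with $\sigma(x)=t(x)$ and $\|\sigma\|_{L^2}^2\leq2C_nk^{-n}$. Let $P_k=\sum_i|s_i|^2$, where $\{s_i\}$ is an orthonormal basis of $\cH_k$. Since $P_k(x)\geq|\sigma(x)|^2/\|\sigma\|_{L^2}^2$, we find that
$$\liminf_{k\to\infty}k^{-n}P_k\,\frac{\omega^n}{n!}\geq c_n\Rc_\omega^n$$
at every point of $X$. Fatou's lemma and Theorem \ref{thm:order} now give
$$c_n\int_X\Rc_\omega^n\leq\liminf_{k\to\infty}k^{-n}\dim\cH_k<\infty.$$
This proves Theorem \ref{thm:mass}. \qed

\section{Proof of Theorem \ref{thm:main}}

From now on the sectional curvature is positive and at most a constant $\Lambda$. In particular $BK>0$. By classical results on positive curvature, $X$ is diffeomorphic to $\RR^{2n}$ \cite{GM, CG}, and its injectivity radius is at least $\pi/\sqrt\Lambda$ (see \cite{GM} and \cite[Appendix B]{CK}). Volume comparison then gives
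\begin{equation}\label{eq:vol}
\inf_{x\in X}|B(x,1)|>0.
\end{equation}

\subsection{Decay of holomorphic sections}
As in \cite{Mok90, CZ2}, the spaces $\cH_k$ are closed under products and Wronskians.

\begin{lem}\label{lem:decay}
Let $k,l\geq1$.
\begin{enumerate}
\item If $\sigma\in H^0(X,L^k)$ and $\int_X|\sigma|^p<\infty$ for some $0<p\leq2$, then $|\sigma|\to0$ at infinity and $\sigma\in\cH_k$. In particular, $\cH_k\cdot\cH_l\subset\cH_{k+l}$.
\item If $\sigma_0,\dots,\sigma_n\in\cH_k$ and $\sigma_0\not\equiv0$, then
$$W=\sigma_0^{n+1}\,d(\sigma_1/\sigma_0)\wedge\dots\wedge d(\sigma_n/\sigma_0)$$
extends to an element of $\cH_{(n+1)k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $S$ is bounded, \eqref{eq:bochner} shows that $e^{Mt}|\sigma(x)|^2$ is subharmonic on the product $X\times\RR$ when $M$ is large. Applying \eqref{eq:mean} there, with exponent $p/2$, and using \eqref{eq:vol}, we get
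$$|\sigma(x)|^p\leq C\int_{B(x,2)}|\sigma|^p$$
with $C$ independent of $x$. The right side tends to zero at infinity. Thus $\sigma$ is bounded and in $L^p$, and so it is in $L^2$.

(2) Multiply \eqref{eq:bochner} by $\eta^2$, where $0\leq\eta\leq1$ has compact support and $|\nabla\eta|\leq1$. Integration by parts and the Cauchy-Schwarz inequality give $\int_X\eta^2|\nabla\sigma_j|^2\leq C\int_X|\sigma_j|^2$. By completeness we may let $\eta$ increase to $1$, so $\nabla\sigma_j\in L^2$. The identity
$$W=\sum_{j=0}^n(-1)^j\sigma_j\,\nabla\sigma_0\wedge\dots\wedge\widehat{\nabla\sigma_j}\wedge\dots\wedge\nabla\sigma_n$$
extends $W$ to a holomorphic section of $K_X\otimes L^{(n+1)k}=L^{(n+1)k-1}$. As the $\sigma_j$ are bounded, it also gives $|W|^{2/n}\leq C\sum_j|\nabla\sigma_j|^2$. Now apply (1) with $p=2/n$.
\end{proof}

\subsection{Affine charts}
For a nonzero $\tau\in\cH_m$, put $U_\tau=\{\tau\neq0\}$. By Theorem \ref{thm:order}, $\cH_m$ has a finite basis $s_1,\dots,s_M$. We call $\tau$ \emph{good} if
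$$(s_1/\tau,\dots,s_M/\tau):U_\tau\longrightarrow\CC^M$$
is a proper embedding. Powers of a good section are good, since $\tau^{l-1}\cH_m\subset\cH_{lm}$. We produce good sections with the extension theorem of \cite{OT}, using it to bound a Bergman kernel from below in the manner of Demailly \cite{D92}.

\begin{thm}[Ohsawa-Takegoshi]\label{thm:OT}
Let $Y$ be a Stein manifold of dimension $j\geq1$, let $\varphi$ be psh on $Y$, and let $w$ be a holomorphic function with $dw\neq0$ along $Y'=\{w=0\}$. Let $\alpha$ be a holomorphic $(j-1)$-form on $Y'$ for which the right side below is finite. Then there is a holomorphic $j$-form $G$ on $Y$, equal to $\alpha\wedge dw$ along $Y'$, with
$$\Big|\int_Y\frac{e^{-\varphi}}{(1+|w|^2)^2}\,G\wedge\overline G\Big|\leq C\,\Big|\int_{Y'}e^{-\varphi}\,\alpha\wedge\overline\alpha\Big|.$$
Here $C$ is an absolute constant.
\end{thm}

\begin{lem}\label{lem:chart}
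Every point of $X$ lies in $U_\tau$ for some good section $\tau$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:jet} with $F=L^{k+1}$ and $k$ large. This gives $\sigma_0,\dots,\sigma_n\in\cH_k$ such that, at the given point, $\sigma_0\neq0$ and the functions $f_j=\sigma_j/\sigma_0$ are local coordinates. Let $W$ be as in Lemma \ref{lem:decay}, and put
$$\tau=\sigma_0W\in\cH_m,\qquad m=(n+2)k-1,\qquad U=U_\tau.$$
Then $U$ contains the given point, and $f=(f_1,\dots,f_n):U\to\CC^n$ is a local biholomorphism. We shall show that $\tau^N$ is good for $N=2n+2$.

Since $|\tau|\to0$ at infinity, $\varphi=-\log|\tau|^2$ is an exhaustion function of $U$. It satisfies $\ddbar\varphi=m\Rc_\omega>0$, so $U$ is Stein by Grauert's theorem. Since the $\sigma_j$ and $W$ are bounded, we have on $U$
\begin{equation}\label{eq:tau}
1+|f|^2\leq\frac{C}{|\tau|^2},\qquad|df_1\wedge\dots\wedge df_n|=\frac{|\tau|}{|\sigma_0|^{n+2}}\geq c\,|\tau|.
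\end{equation}

Let $x\in U$; the constants below do not depend on $x$. Put $w_j=f_j-f_j(x)$ and $Y_j=\{w_{j+1}=\dots=w_n=0\}\subset U$. These are Stein manifolds, $Y_0$ is the discrete fibre of $f$ through $x$, and $Y_n=U$. Start with the function on $Y_0$ that equals $1$ at $x$ and $0$ elsewhere. For $j=1,\dots,n$, extend from $Y_{j-1}$ to $Y_j$ by Theorem \ref{thm:OT}, using the function $w_j$ and the psh weight $\varphi+2\sum_{i<j}\log(1+|w_i|^2)$. The result is a holomorphic form $g\,df_1\wedge\dots\wedge df_n$ on $U$, where $g(x)=1$, $g=0$ on $Y_0\setminus\{x\}$, and
$$\int_U\frac{|g|^2\,|\tau|^2\,|df_1\wedge\dots\wedge df_n|^2}{\prod_j(1+|w_j|^2)^2}\leq C|\tau(x)|^2.$$
Using $1+|w_j|^2\leq2(1+|f|^2)(1+|f(x)|^2)$ and \eqref{eq:tau}, we deduce that
\begin{equation}\label{eq:ext}
\int_U|g\tau^N|^2\leq C(1+|f(x)|^2)^{2n}|\tau(x)|^2.
\end{equation}
Square-integrable holomorphic sections extend across divisors, so $g\tau^N\in\cH_{Nm}$.

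Let $s_1,\dots,s_M$ be an orthonormal basis of $\cH_{Nm}$, and let $\Psi=(s_i/\tau^N):U\to\CC^M$. We have just seen that $g$ is a linear combination of the components of $\Psi$. So is each $f_j=\sigma_jW\tau^{N-1}/\tau^N$. Thus $\Psi$ is an immersion. It is injective, because $f$ and $g$ together distinguish $x$ from every other point of $U$. Finally, $|f|\leq C|\Psi|$, so the Cauchy-Schwarz inequality and \eqref{eq:ext} give
$$1=|g(x)|^2\leq\|g\tau^N\|_{L^2}^2\,|\Psi(x)|^2\leq C(1+|\Psi(x)|^2)^{2n+1}|\tau(x)|^2.$$
Hence the exhaustion function $\varphi$ is bounded above on any set where $\Psi$ is bounded. That is, $\Psi$ is proper.
\end{proof}

\begin{lem}\label{lem:union}
If $\tau_1,\dots,\tau_r$ are good, then $Y=U_{\tau_1}\cup\dots\cup U_{\tau_r}$ is biholomorphic to a quasi-projective variety.
\end{lem}

\begin{proof}
After taking powers, we may assume that all $\tau_j$ lie in the same $\cH_m$. A basis of $\cH_m$ defines a holomorphic map $\Phi=[s_1:\dots:s_M]:Y\to\PP^{M-1}$. Each $\tau_j$ is a linear form in the $s_i$. Let $\Omega_j\subset\PP^{M-1}$ be the affine space on which this form is nonzero. Then $\Phi^{-1}(\Omega_j)=U_{\tau_j}$, and $\Phi:U_{\tau_j}\to\Omega_j$ is a proper embedding. So $\Phi$ embeds $Y$ as a closed submanifold of the Zariski open set $\Omega=\bigcup_j\Omega_j$.

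Let $Z$ be the Zariski closure of $\Phi(Y)$. Its homogeneous coordinate ring is a graded subring of the integral domain $\CC\oplus\bigoplus_{l\geq1}\cH_{lm}$. Thus $Z$ is irreducible, and by Theorem \ref{thm:order} its Hilbert function is $O(l^n)$. It follows that $Z\cap\Omega$ is an irreducible variety, hence an irreducible analytic space, of dimension at most $n$. It contains $\Phi(Y)$ as a closed analytic subset of dimension $n$. Therefore $\Phi(Y)=Z\cap\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We show that finitely many good sections have no common zero. The idea of obtaining such finiteness from the topology goes back to \cite{Mok84, D85}.

Let $Y$ be a nonempty union as in Lemma \ref{lem:union}, and suppose that the analytic set $A=X\setminus Y$ is nonempty, of dimension $p$. Consider the exact sequence of compactly supported cohomology with real coefficients
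$$H_c^{2p}(X)\longrightarrow H_c^{2p}(A)\longrightarrow H_c^{2p+1}(Y).$$
The outer terms are finite dimensional, because $X$ is diffeomorphic to $\RR^{2n}$ and $Y$ is quasi-projective. The dimension of the middle term is the number of $p$-dimensional irreducible components of $A$, so this number is finite. By Lemma \ref{lem:chart}, each such component meets $U_\tau$ for some good $\tau$. Adding these finitely many sets to $Y$ lowers the dimension of $A$ or makes $A$ empty. After at most $n$ such steps $Y=X$, and so $X$ is quasi-projective.

Finally, let $n=2$. Ramanujam's theorem \cite{R} states that a smooth complex algebraic surface that is contractible and simply connected at infinity is isomorphic to $\CC^2$. Our surface has both properties, being diffeomorphic to $\RR^4$. Hence $X$ is biholomorphic to $\CC^2$. \qed

\begin{thebibliography}{99}

\bibitem{CT} A. Chau and L.-F. Tam: \textit{On the complex structure of K\"ahler manifolds with nonnegative curvature}, {\sc J. Differential Geom.}, \textbf{73} (2006), 491--530.

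\bibitem{CG} J. Cheeger and D. Gromoll: \textit{On the structure of complete manifolds of nonnegative curvature}, {\sc Ann. of Math.}, \textbf{96} (1972), 413--443.

\bibitem{CZ1} B.-L. Chen and X.-P. Zhu: \textit{Volume growth and curvature decay of positively curved K\"ahler manifolds}, {\sc Q. J. Pure Appl. Math.}, \textbf{1} (2005), 68--108.

\bibitem{CZ2} B.-L. Chen and X.-P. Zhu: \textit{Positively curved complete noncompact K\"ahler manifolds}, {\sc Acta Math. Sci. Ser. B}, \textbf{29} (2009), 829--845.

\bibitem{CK} B. Chow and D. Knopf: \textit{The Ricci flow: an introduction}, Math. Surveys Monogr. \textbf{110}, Amer. Math. Soc. (2004).

\bibitem{DPS1} V. Datar, V. P. Pingali and H. Seshadri: \textit{The complex Monge-Amp\`ere equation and an application to uniformisation of surfaces}, arXiv preprint (November 2025).

\bibitem{DPS2} V. Datar, V. P. Pingali and H. Seshadri: \textit{Uniformisation of complete K\"ahler surfaces with positive sectional curvature}, arXiv:2604.11220.

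\bibitem{DPS3} V. Datar, V. P. Pingali and H. Seshadri: \textit{The top Yau--Yang conjecture for K\"ahler manifolds with positive sectional curvature}, arXiv:2606.19806.

\bibitem{DPS4} V. Datar, V. P. Pingali and H. Seshadri: \textit{Positive bisectional curvature, Ricci mass, and the fundamental group}, arXiv:2610.09989.

\bibitem{D82} J.-P. Demailly: \textit{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, {\sc Ann. Sci. \'Ecole Norm. Sup.}, \textbf{15} (1982), 457--511.

\bibitem{D85} J.-P. Demailly: \textit{Mesures de Monge-Amp\`ere et caract\'erisation g\'eom\'etrique des vari\'et\'es alg\'ebriques affines}, {\sc M\'em. Soc. Math. France}, \textbf{19} (1985).

\bibitem{D92} J.-P. Demailly: \textit{Regularization of closed positive currents and intersection theory}, {\sc J. Algebraic Geom.}, \textbf{1} (1992), 361--409.

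\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi: \textit{Viscosity solutions to degenerate complex Monge-Amp\`ere equations}, {\sc Comm. Pure Appl. Math.}, \textbf{64} (2011), 1059--1094.

\bibitem{F} T. Frankel: \textit{Manifolds with positive curvature}, {\sc Pacific J. Math.}, \textbf{11} (1961), 165--174.

\bibitem{GW} R. E. Greene and H. Wu: \textit{Analysis on noncompact K\"ahler manifolds}, {\sc Proc. Sympos. Pure Math.}, \textbf{30}, Part 2, Amer. Math. Soc. (1977).

\bibitem{GM} D. Gromoll and W. Meyer: \textit{On complete open manifolds of positive curvature}, {\sc Ann. of Math.}, \textbf{90} (1969), 75--90.

\bibitem{LL} J.-M. Lasry and P.-L. Lions: \textit{A remark on regularization in Hilbert spaces}, {\sc Israel J. Math.}, \textbf{55} (1986), 257--266.

\bibitem{LT} M.-C. Lee and L.-F. Tam: \textit{Chern-Ricci flows on noncompact complex manifolds}, {\sc J. Differential Geom.}, \textbf{115} (2020), 529--564.

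\bibitem{LS} P. Li and R. Schoen: \textit{$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds}, {\sc Acta Math.}, \textbf{153} (1984), 279--301.

\bibitem{Liu} G. Liu: \textit{On Yau's uniformization conjecture}, {\sc Camb. J. Math.}, \textbf{7} (2019), 33--70.

\bibitem{Mok84} N. Mok: \textit{An embedding theorem of complete K\"ahler manifolds of positive bisectional curvature onto affine algebraic varieties}, {\sc Bull. Soc. Math. France}, \textbf{112} (1984), 197--258.

\bibitem{Mok90} N. Mok: \textit{An embedding theorem of complete K\"ahler manifolds of positive Ricci curvature onto quasi-projective varieties}, {\sc Math. Ann.}, \textbf{286} (1990).

\bibitem{Mo} S. Mori: \textit{Projective manifolds with ample tangent bundles}, {\sc Ann. of Math.}, \textbf{110} (1979), 593--606.

\bibitem{NT} A. Nadel and H. Tsuji: \textit{Compactification of complete K\"ahler manifolds of negative Ricci curvature}, {\sc J. Differential Geom.}, \textbf{28} (1988), 503--512.

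\bibitem{OT} T. Ohsawa and K. Takegoshi: \textit{On the extension of $L^2$ holomorphic functions}, {\sc Math. Z.}, \textbf{195} (1987), 197--204.

\bibitem{OAI} OpenAI: \textit{Uniformization of complete K\"ahler manifolds with positive bisectional curvature}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{R} C. P. Ramanujam: \textit{A topological characterisation of the affine plane as an algebraic variety}, {\sc Ann. of Math.}, \textbf{94} (1971), 69--88.

\bibitem{SY} Y.-T. Siu and S.-T. Yau: \textit{Compact K\"ahler manifolds of positive bisectional curvature}, {\sc Invent. Math.}, \textbf{59} (1980), 189--204.

\bibitem{T} G. Tian: \textit{On a set of polarized K\"ahler metrics on algebraic manifolds}, {\sc J. Differential Geom.}, \textbf{32} (1990), 99--130.

\bibitem{Wu} H. Wu: \textit{An elementary method in the study of nonnegative curvature}, {\sc Acta Math.}, \textbf{142} (1979), 57--78.

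\bibitem{Yang} B. Yang: \textit{On a problem of Yau regarding a higher dimensional generalization of the Cohn-Vossen inequality}, {\sc Math. Ann.}, \textbf{355} (2013), 765--781.

\bibitem{Y76} S.-T. Yau: \textit{Some function-theoretic properties of complete Riemannian manifolds and their applications to geometry}, {\sc Indiana Univ. Math. J.}, \textbf{25} (1976), 659--670.

\bibitem{Y} S.-T. Yau: \textit{Open problems in geometry}, in {\sc Lectures on Differential Geometry}, International Press (1994), 365--404.

\end{thebibliography}
\end{document}
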